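\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\K}{\mathbb K}
\newcommand{\E}{\mathbb E}
\newcommand{\h}{\mathcal H}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\dist}{\operatorname{dist}}

\title[Unique ergodicity and topological rigidity]{Linear dynamical systems with few invariant measures: unique ergodicity and topological rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

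\begin{abstract}
One invariant measure of a linear operator produces many others, since one may add independent random vectors and apply polynomials in the operator to them. We show that there need not be any more, and we draw topological consequences.
\begin{enumerate}
\item[\rm (i)] There is a mixing operator $T$ on a Hilbert space whose ergodic measures are exactly the laws of the series $\sum c_{i,n}T^nX_i$, where the $X_i$ are independent copies of one random vector and $c\in\ell_p$. Any $0<p<1/2$ may be prescribed, and the law determines $c$ up to the obvious symmetries.
\item[\rm (ii)] Every homeomorphism conjugating $T$ to a Banach space operator is real-linear.
\item[\rm (iii)] Similarity of operators reduces to topological conjugacy of mixing operators, on Hilbert spaces as well as on Banach spaces. In the Banach setting, so does every analytic equivalence relation.
\end{enumerate}
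\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{General overview}
This paper is about the set of \emph{all} invariant probability measures of a Hilbert space operator. There are by now many ways of producing such measures. Unimodular eigenvectors give Gaussian measures \cite{Fl,BG}, the Frequent Hypercyclicity Criterion gives mixing measures \cite{MP}, and a frequently hypercyclic vector gives a measure with full support \cite{GM}. Glasner and Weiss \cite{GW} showed that a single operator can carry a copy of every aperiodic ergodic system.

It is harder to show that measures do not exist. Grivaux, Matheron and Menet \cite{GMM} found ergodic operators which are not ergodic in the Gaussian sense. They asked whether an operator with a non-trivial invariant measure, or even an ergodic operator, can be free of eigenvalues. An example of Steenbeck, which we know through \cite{Z}, shows that it can. Such an operator has no non-trivial invariant measure with a second moment. This says little about its other measures: an operator without eigenvalues can still be universal \cite[Theorem 21.19]{Z}. We therefore consider the following questions.
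\begin{itemize}
\item[-] How few invariant measures can an ergodic operator have? Can one list them all?
\item[-] How much of its linear structure does an operator remember when it is viewed as a mere continuous map?
\end{itemize}

Linearity rules out unique ergodicity in the usual sense. If $T$ is invertible and $X_1,X_2,\dots$ are independent random vectors with the same $T$-invariant law $m$, then the law $m_c$ of
\begin{equation}\label{series}
\sum_{i\ge1}\sum_{n\in\Z}c_{i,n}T^nX_i
\end{equation}
is invariant for every array of scalars $c$ for which the series converges absolutely almost surely. It is ergodic if $m$ is mixing. So the most that one can ask of a mixing operator is that it should have no ergodic measures but these. Our main result says that this happens.

\begin{main}\label{A}
Let $(\Omega,\mu,S)$ be any mixing rank-one system, and let $0<p<1/2$. There are an invertible operator $T$ on a separable infinite-dimensional Hilbert space $\h$, with $\|T^n\|\le(1+|n|)^{2/p}$ for all $n\in\Z$, and a $T$-invariant measure $m$ such that:
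\begin{enumerate}[\rm (1)]
\item $m$ has full support, and $(\h,m,T)$ is isomorphic to $(\Omega,\mu,S)$;
\item the series \eqref{series} converges absolutely almost surely for every $c\in\ell_p(\N\times\Z)$, and the resulting measures $m_c$ are exactly the ergodic measures of $T$;
\item $m_c=m_{c'}$ if and only if the non-zero rows of $c'$ are obtained from those of $c$ by reordering them and translating each of them.
\end{enumerate}
\end{main}

No moment or support condition is imposed on the measures in (2). By ergodic decomposition, the theorem describes every invariant measure of $T$. It may be read as a linear Jewett--Krieger theorem for mixing rank-one systems. We are not aware of an earlier classification of this kind for a mixing operator.

\begin{corollary}\label{cor}
Every ergodic measure of $T$ is mixing and has zero entropy. None of them is infinitely divisible, except the point mass at $0$. The operator $T$ has no eigenvalue.
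\end{corollary}

The last assertion gives another solution to the problem from \cite{GMM} mentioned above. The classification also answers our second question.

\begin{main}\label{B}
The operator $T$ of Theorem \ref{A} has the following additional properties. Every continuous map $\h\to\h$ commuting with $T$ is linear. Every homeomorphism conjugating $T$ to a bounded operator on a Banach space is real-linear.
\end{main}

All separable infinite-dimensional Banach spaces are homeomorphic \cite{Kad}. Nevertheless, $T$ is not topologically conjugate to any operator on a non-Hilbertian space. A vector-valued version of the construction gives more.

\begin{main}\label{C}
To every operator $A$ with $\|A\|\le1$ on a non-zero separable Banach space $E$, one can associate an invertible mixing operator $T_A$ on a separable Banach space $\h_A$, which is a Hilbert space if $E$ is, in such a way that:
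\begin{enumerate}[\rm (1)]
\item every continuous map $\Phi:\h_A\to\h_{A'}$ with $\Phi\circ T_A=T_{A'}\circ\Phi$ is linear;
\item $T_A$ and $T_{A'}$ are topologically conjugate if and only if $A$ and $A'$ are similar.
\end{enumerate}
\end{main}

Thus the topological classification of mixing operators contains the classification of all operators up to similarity. The case $A=0$ already contains the isomorphic classification of separable Banach spaces, and hence every analytic equivalence relation (Corollary \ref{complexity}).

\smallskip
Let us indicate where the ideas come from. The closest relative of Theorem \ref{A} is Glasner's theorem \cite{Gl} that a system with minimal self-joinings has only trivial continuous ergodic quasi-factors; see also \cite{JRR} for point processes. These results concern random \emph{positive measures}. A vector of our space is only a finitely additive signed object, with no bound on its variation. The main task is to find a Hilbertian norm which, together with stationarity, forces it to be a purely atomic measure. We use random weights with heavy tails, a device familiar from the estimation of $\ell_p$ norms by random sketches \cite{In}.

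To obtain full support, we modify the model on small parts of Rokhlin towers, as in \cite{GW}. The modification makes orbits approach their images under polynomials in the operator, an idea used in \cite{GR,BCNR}. The first assertion of Theorem \ref{B}, taken alone, also holds for the operator of \cite{BCNR}, because that operator is cyclic and its polynomials are strong limits of its powers.

\subsection{Background and notations}
The scalar field $\K$ is $\mathbb R$ or $\mathbb C$. Invariant measures are Borel probability measures. An operator is called \emph{mixing} if it is strongly mixing for some invariant measure with full support; it is then frequently hypercyclic. A \emph{system} $(Z,\nu,R)$ is an invertible measure-preserving transformation of a standard probability space. A Borel map $\xi$ from $Z$ into the space of an operator $T$ is \emph{equivariant} if $\xi\circ R=T\xi$ almost everywhere.

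Intervals are intervals of integers, and $\delta_x$ is the indicator function of $\{x\}$. The norm of $E$ is written $|\cdot|$, and $\|\cdot\|_1$ is the $\ell_1$ norm of an $E$-valued function. The shift on sequences is $(\sigma\theta)(s)=\theta(s-1)$. The symbol $K_p$ stands for constants depending only on $p$. We often use that $f\mapsto\E\min(1,f)$ is countably subadditive on non-negative random variables.

\subsection{Organization of the paper}
Section \ref{towers} prepares the towers and the weights, and Section \ref{operators} defines the operators. Their invariant measures are determined in Section \ref{measures}, which is the core of the paper. Theorems \ref{B} and \ref{C} are proved in Section \ref{topological}. Section \ref{questions} lists what we leave open.

\section{Rank-one systems and heavy weights}\label{towers}

\subsection{Towers and joinings}
A rank-one system is built from integers $h_j\ge1$ and sets $\cC_j\subseteq[1,h_{j+1}-h_j)$, $j\ge1$. One requires that $\#\cC_j\ge2$, that the intervals $a+[0,h_j)$, $a\in\cC_j$, be disjoint, and that $h_j/\prod_{l<j}\#\cC_l$ be bounded. The space $\Omega$ consists of the sequences $(i_j)_{j\ge J}$, with $J$ arbitrary, such that
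\[
0\le i_j<h_j\qquad\text{and}\qquad i_{j+1}-i_j\in\cC_j,
\]
two sequences being identified if they eventually agree. The bijection $S$ adds $1$ to $i_j$ for all large $j$.

The \emph{tower} $\tau_j$ is the set of points at which $i_j$ is defined. Its base is $F_j=\{i_j=0\}$, and its \emph{levels} are the disjoint sets $S^iF_j=\{i_j=i\}$, $0\le i<h_j$. We have
\begin{equation}\label{cut}
F_j=\bigsqcup_{a\in\cC_j}S^aF_{j+1}.
\end{equation}
The towers increase to $\Omega$ and their levels generate its Borel structure. Hence $S$ has exactly one invariant measure $\mu$, which is non-atomic. Passing to a subsequence of the towers replaces the $\cC_j$ by sumsets and does not change the system.

The usual definition allows $\cC_j\subseteq[0,h_{j+1}-h_j]$. It reduces to ours by passing to a subsequence with $\sum1/\#\cC_j<\infty$ and deleting the two extreme elements of each $\cC_j$, which removes only a null set.

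From now on $S$ is \emph{mixing}. Such systems exist \cite{Or,Ad}, and they have minimal self-joinings of all orders in the sense of Rudolph \cite{Ru}. This is the one deep result needed for Theorems \ref{A}--\ref{C}.

\begin{theorem}[King, Kalikow, Ryzhikov]\label{MSJ}
Let $I$ be countable, and let $\lambda$ be an ergodic measure for the diagonal action of $S$ on $\Omega^I$. Then $I$ splits into classes such that the families of coordinates indexed by the different classes are jointly independent, and any two coordinates in the same class are almost surely related by a fixed power of $S$.
\end{theorem}

The case $\#I=2$ is in \cite{Ki}. Finite $I$ then follows from \cite{Kal,Ry}; see \cite[Theorem 4.2]{GH}. The countable case follows by considering finite marginals. We shall also use mixing through the numbers
\[
\varepsilon_j:=\sup_{n\ne0}\mu\{\omega;\ \omega\text{ and }S^n\omega\text{ lie in the same level of }\tau_j\}=\sup_{n\ne0}h_j\,\mu(F_j\cap S^nF_j).
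\]

\begin{fact}\label{eps}
We have $\varepsilon_j\to0$.
\end{fact}

\begin{proof}
Let $\mathcal P$ be the partition formed by the levels of $\tau_l$ and $\Omega\setminus\tau_l$. For $j>l$, each level of $\tau_j$ lies in an atom of $\mathcal P$, and $F_j\cap S^nF_j=\emptyset$ for $0<|n|<h_j$. By mixing, $\limsup\varepsilon_j\le\sum_{P\in\mathcal P}\mu(P)^2$. This sum tends to $0$ as $l\to\infty$.
\end{proof}

\subsection{How to choose the towers}
Some parameters are fixed \emph{before} any tower is selected. Let $p<q<1/2$. Put $\eta_j:=2^{-j/p}/4$, so that $\eta_{j+1}\le\eta_j/4$. Choose integers $N_j\ge1$ and define $M_j$ by
\begin{equation}\label{N}
2^j\sum_{k>N_j}(k/2)^{-1/p}\le\eta_j/2,\qquad M_j:=2^jN_j+1.
\end{equation}
Let $(\varphi_j)$ list the polynomials in two variables with coefficients in $\K\cap(\mathbb Q+i\mathbb Q)$, each one infinitely often. Let $b_j$ be $1$ plus the sum of the moduli of the coefficients of $\varphi_j$.

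We now select a subsequence of the towers, and renumber it.

\begin{lemma}\label{choice}
Once $\tau_1,\dots,\tau_{j-1}$ have been selected, every sufficiently distant tower has the following properties when taken as $\tau_j$, where $m_j:=\lfloor q\log_2h_j\rfloor$.
\begin{enumerate}[\rm (a)]
\item Both $\mu(\Omega\setminus\tau_j)$ and $\varepsilon_j$ are at most $2^{-j}N_{j+1}^{-2}$.
\item $m_j\ge j$, $h_j\ge\deg\varphi_j$ and $6h_j2^{j-m_j/p}\le\eta_j/2$.
\item For $0\le m\le m_j$ there is a set $D=D_{j,m}\subseteq[0,h_j)$, equal to $[0,h_j)$ if $m=0$, such that
\begin{gather*}
2^{-m-1}h_j\le\#D\le2^{-m+1}h_j,\qquad \#\bigl(D\cap(D+n)\bigr)\le12\cdot4^{-m}h_j\quad(n\ne0),\\
\#\bigl(D\cap(\cC_{j-1}+n)\bigr)\le6\cdot2^{-m}\,\#\cC_{j-1}\quad(n\in\Z,\ j\ge2).
\end{gather*}
\end{enumerate}
\end{lemma}

\begin{proof}
Property (a) follows from Fact \ref{eps}, and (b) from $q>p$. For (c), write $h=h_j$ and put each point of $[0,h)$ in $D$ independently with probability $\alpha=2^{-m}\ge h^{-q}$. By Chebyshev's inequality, the first condition fails with probability $O(h^{q-1})$.

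Recall Chernoff's bound: a binomial variable with mean at most $t/6$ exceeds $t$ with probability at most $2^{-t}$. For $n\ne0$, the pairs $\{i-n,i\}$ split into two families of disjoint pairs. So $\#(D\cap(D+n))$ is a sum of two binomial variables with means at most $\alpha^2h$. Only $|n|<h$ matters, and the second and third conditions fail with probability at most
\[
4h\,2^{-6\alpha^2h}+2h\,2^{-6\alpha\#\cC_{j-1}}.
\]
This tends to $0$ uniformly in $m$, because $\alpha^2h\ge h^{1-2q}$ and $\#\cC_{j-1}=\mu(F_{j-1})/\mu(F_j)\ge\mu(F_{j-1})h$.
\end{proof}

Two more requirements of the same kind will be added in Section \ref{def}. Note that $1/(2h_j)\le\mu(F_j)\le1/h_j$. Hence the sets $B_{j,m}:=\{i_j\in D_{j,m}\}$ satisfy $2^{-m-2}\le\mu(B_{j,m})\le2^{-m+1}$. We write $B_j:=B_{j,j}$.

\begin{fact}\label{indep}
We have $\mu(B_j\cap S^nB_l)\le26\cdot2^{-j-l}$, unless $j=l$ and $n=0$.
\end{fact}

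\begin{proof}
We may assume that $l\le j$. If $B'=\{i_j\in D'\}$, then
\[
\mu(B_j\cap S^nB')=\sum_{|d|<h_j}\#\bigl(D_{j,j}\cap(D'+d)\bigr)\,\mu(F_j\cap S^{n-d}F_j),
\]
and $\sum_{|d|<h_j}\mu(F_j\cap S^{n-d}F_j)\le2\mu(F_j)$. Taking $D'=\cC_{j-1}$ gives $\mu(B_j\cap S^nF_{j-1})\le12\cdot2^{-j}\mu(F_{j-1})$ for all $n$. This settles the case $l<j$, since $B_l$ is then a union of levels of $\tau_{j-1}$. If $D'=D_{j,j}$ and $n\ne0$, the terms $d\ne0$ contribute at most $24\cdot4^{-j}$, and the term $d=0$ at most $2^{1-j}\varepsilon_j\le2\cdot4^{-j}$.
\end{proof}

\subsection{The weights}
Let $\kappa(n):=(1+|n|)^{-2/p}$. Define $w_j$ on $[0,h_j)$ and $\rho_j$ on $\Z$ by
\[
w_j:=2^{j/p}\mathbf 1_{D_{j,j}}+2^{-j}\sum_{m=0}^{m_j}2^{m/p}\mathbf 1_{D_{j,m}},\qquad
\rho_j(s):=\max_{0\le i<h_j}w_j(i)\kappa(s-i).
\]
The sum over $m$ will make stationary vectors atomic, and the first term will put their atoms in $\ell_p$. For a scalar or $E$-valued sequence, set
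\[
\|\theta\|_j^2:=\sum_{s\in\Z}\rho_j(s)^2|\theta(s)|^2.
\]
Each $\rho_j$ is comparable to $\kappa$, so any two of these norms are equivalent. Moreover $\rho_j\ge w_j\ge2^{-j}$ on $[0,h_j)$, and $\|\sigma^n\theta\|_j\le(1+|n|)^{2/p}\|\theta\|_j$.

For $\omega\in\Omega$, let $\beta_j(\omega)$ be the sequence $s\mapsto\mathbf 1_{S^sF_j}(\omega)$. Its non-zero entries are at mutual distance at least $h_j$. We have $\beta_j\circ S=\sigma\beta_j$ and, by \eqref{cut},
\[
\beta_j=P_j\beta_{j+1},\qquad\text{where}\quad P_j:=\sum_{a\in\cC_j}\sigma^{-a}.
\]

\begin{fact}\label{tail}
For every $t>0$, we have $\E\min\bigl(1,t\sum_j\|\beta_j\|_j\bigr)\le K_pt^p$. In particular, $\sum_j\|\beta_j\|_j<\infty$ almost surely.
\end{fact}

\begin{proof}
Let $W_j$ be equal to $w_j\circ i_j$ on $\tau_j$ and to $0$ elsewhere. Then $\|\beta_j\|_j\le\sum_n\kappa(n)W_j\circ S^{-n}$. Since $p<1$, splitting the following sum where $u2^{m/p}$ crosses $1$ gives
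\[
\sum_{m\ge0}2^{-m}\min(1,u2^{m/p})\le K_pu^p\qquad(u>0).
\]
Hence $\E\min(1,t\sum_jW_j)\le K_pt^p(1+\sum_j2^{-jp})$. Apply this with $t\kappa(n)$ in place of $t$, and use $\sum_n\kappa(n)^p<\infty$.
\end{proof}

\section{The operators}\label{operators}

\subsection{An inverse limit of weighted shifts}\label{def}
Let $A$ be an operator with $\|A\|\le1$ on a non-zero separable Banach space $E$. For Theorems \ref{A} and \ref{B}, take $E=\K$ and $A=0$.

Let $H_j$ be the space of all $\theta:\Z\to E$ with $\|\theta\|_j<\infty$. On the $\ell_2$-sum $\bigoplus_jH_j$, let $T$ act as $\sigma$ on each summand, so that $\|T^n\|\le(1+|n|)^{2/p}$. The operator $A$ acts on the values of sequences and commutes with $\sigma$. Given points $a_j\in\cC_j$, to be chosen below, define
\[
R_j:=\bigl(\varphi_j(\sigma,A)-1\bigr)\sigma^{-a_j},\qquad Q_j:=P_j+R_j.
\]
In words, one of the terms of $P_j$ is multiplied by $\varphi_j(\sigma,A)$. The space
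\[
\cL:=\Bigl\{(\theta_j)\in\bigoplus_jH_j;\ \theta_j=Q_j\theta_{j+1}\text{ for every }j\Bigr\}
\]
is closed, and invariant under $T$, $T^{-1}$ and $A$. For $\theta\in H_j$, put
\[
L_j\theta:=(Q_1\cdots Q_{j-1}\theta,\ \dots,\ Q_{j-1}\theta,\ \theta,\ 0,\ 0,\dots).
\]
There is a bound $\Gamma_j\ge\|L_j\|\,(1+\|\varphi_j(\sigma,A)\|)$ which depends on the first $j$ towers and their weights, but not on $E$, $A$ or the points $a_l$. We select $\tau_{j+1}$ so far away that
\begin{equation}\label{large}
\#\cC_j\ge4^j\max\Bigl(b_jM_{j+1}/\eta_j,\ \Gamma_j\sum_s\rho_j(s)\Bigr)
\end{equation}
and that, with $k=j+1$,
\begin{equation}\label{local}
\sum_{\dist(s,[0,h_k))\ge h_k/k}\|L_k(\delta_se)\|\le|e|/k\qquad(e\in E).
\end{equation}
To see that \eqref{local} can be achieved, note that for $|e|=1$,
\begin{align*}
\|L_k(\delta_se)\|&\le\rho_k(s)+\Gamma_j\sum_{a\in\cC_j}\rho_j(s-a)\\
&\le\bigl(\max w_k+\Gamma_jh_k\max w_j\bigr)\,\kappa\bigl(\dist(s,[0,h_k))\bigr).
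\end{align*}
Since $\max w_k\le3h_k^{1/(2p)}$, the sum in \eqref{local} is $O(h_k^{1-3/(2p)})$, with a constant depending only on the earlier stages. This completes the selection of the towers and weights.

By \eqref{large}, $\prod_{k<j}(\#\cC_k+b_k)\le3\prod_{k<j}\#\cC_k\le3h_j$. Since $h_{k+1}\ge2h_k$ and $\deg\varphi_k\le h_k$, we obtain:

\begin{fact}\label{product}
For $l\le j$, the operator $Q_l\cdots Q_{j-1}$ is a linear combination of operators $\sigma^nA^r$ with $|n|<2h_j$, and the moduli of the coefficients add up to at most $3h_j$.
\end{fact}

It remains to choose $a_k$. The sets $\{\omega\in\tau_k;\ i_{k+1}-i_k=a\}$, $a\in\cC_k$, partition $\tau_k$, and each has measure $h_k\mu(F_{k+1})$. Let $f_k:=\min(1,\sum_{j>k}\|\beta_j\|_j)$. We choose $a_k$ so that the corresponding set $G_k$ satisfies
\begin{equation}\label{ak}
\E(f_k\mid G_k)\le\E(f_k\mid\tau_k)\le2\,\E f_k.
\end{equation}
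The right-hand side tends to $0$ by Fact \ref{tail}. None of our choices depends on $E$ or $A$.

\subsection{The basic random vector}
Define $\Delta_k(\omega)e:=L_kR_k(\beta_{k+1}(\omega)e)$. Then $\|\Delta_k(\omega)\|\le\Gamma_k\|\sigma^{-a_k}\beta_{k+1}(\omega)\|_k$, so \eqref{large} gives
\begin{equation}\label{Delta}
\E\|\Delta_k\|\le\Gamma_k\,\mu(F_{k+1})\sum_s\rho_k(s)\le4^{-k}\mu(F_k).
\end{equation}
By this and Fact \ref{tail}, the formula
\[
X(\omega)e:=\bigl(\beta_j(\omega)e\bigr)_{j\ge1}+\sum_{k\ge1}\Delta_k(\omega)e
\]
defines a bounded operator $X(\omega)$ on $E$ for almost every $\omega$. Since $Q_k\beta_{k+1}=\beta_k+R_k\beta_{k+1}$, the sum telescopes. This gives $X(\omega)e=\lim_kL_k(\beta_k(\omega)e)$ and, for each $k$,
\begin{equation}\label{split}
X(\omega)e=L_kQ_k\bigl(\beta_{k+1}(\omega)e\bigr)+\bigl(\beta_j(\omega)e\bigr)_{j>k}+\sum_{l>k}\Delta_l(\omega)e.
\end{equation}
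Hence $X(\omega)$ takes its values in $\cL$. Moreover $X(S\omega)=TX(\omega)$, $X(\omega)A=AX(\omega)$, and
\begin{equation}\label{tailX}
\E\min(1,t\|X\|)\le K_pt^p\qquad(t>0).
\end{equation}
Consequently, if $x_k$ are random points with law $\mu$, independent or not, and if $\sum|c_k|^p<\infty$, then $\sum X(x_k)c_k$ converges absolutely almost surely. Its sum tends to $0$ in probability when $\sum|c_k|^p\to0$.

\subsection{How to get full support}
Let $g_k:\Omega\to\Omega$ be equal to $S^{a_k-a}$ on the part of $\tau_k$ where $i_{k+1}-i_k=a$, and to the identity outside $\tau_k$. This map preserves $i_k$ and sends $\mu(\,\cdot\mid\tau_k)$ to $\mu(\,\cdot\mid G_k)$. In particular, the preimage of a null set is null.

\begin{lemma}\label{twist}
Fix $e\in E$ and a polynomial $\varphi$ from our list. Let $k\to\infty$ through the indices with $\varphi_k=\varphi$.
\begin{enumerate}[\rm (1)]
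\item $X(g_k\omega)e\to\varphi(T,A)X(\omega)e$ in probability.
\item If $X(\omega)e=(\theta_j)$, then $\E\bigl(|\theta_j(s)|\bigm|G_k\bigr)\le3(b_k+1)|e|$ for all $j\le k$ and $s\in\Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assume that $|e|=1$. Put $\beta'':=\sigma^{-a_k}\beta_{k+1}$ and $\beta':=\beta_k-\beta''$. These are disjointly supported sequences of zeros and ones, and $Q_k(\beta_{k+1}e)=\beta'e+\varphi(\sigma,A)(\beta''e)$. By \eqref{Delta},
\begin{equation}\label{later}
\frac1{\mu(G_k)}\sum_{l>k}\E\|\Delta_l\|\le\frac{4^{-k}}{h_k}.
\end{equation}

(1) With probability tending to $1$, we have $\omega\in\tau_k$ and $i:=i_k(\omega)$ satisfies $h_k/k\le i<h_k-h_k/k$. Then $\beta_k(\omega)(i)=\beta''(g_k\omega)(i)=1$. All other non-zero entries of $\beta_k(\omega)$ and $\beta_k(g_k\omega)$ are at distance at least $h_k/k$ from $[0,h_k)$. With $v:=L_k(\delta_ie)$, \eqref{local} gives
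\begin{gather*}
\|L_k(\beta_k(\omega)e)-v\|\le1/k,\\
\|L_kQ_k(\beta_{k+1}(g_k\omega)e)-\varphi(T,A)v\|\le(1+\|\varphi(T,A)\|)/k.
\end{gather*}
The last two terms of \eqref{split}, evaluated at $g_k\omega$, tend to $0$ in probability by \eqref{ak} and \eqref{later}. Since $L_k(\beta_k(\omega)e)\to X(\omega)e$, this proves (1).

(2) The set $G_k$ is a tower of height $h_k$, and an orbit segment of length $h_k$ meets $S^sF_k$ at most once. So $\E(\beta_k(s)\mid G_k)\le1/h_k$ for every $s$, and the first term of \eqref{split} contributes at most $b_k/h_k$ to $\E(|\theta_k(s)|\mid G_k)$. The second contributes nothing. By stationarity, the expected norm of the $(k,s)$ coordinate of $\Delta_le$ does not depend on $s$. It is thus at most $2^k\E\|\Delta_l\|$, since $\rho_k(0)\ge2^{-k}$. By \eqref{later}, $\E(|\theta_k(s)|\mid G_k)\le(b_k+1)/h_k$. Now apply Fact \ref{product}.
\end{proof}

Let $V_e$ be the support of the law of $X(\omega)e$. We define $\h_A$ as the closed linear span of the sets $V_e$, $e\in E$, and $T_A$ as the restriction of $T$ to $\h_A$. It is invertible because $TV_e=V_e$.

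\begin{proposition}\label{support}
Each $V_e$ is a linear subspace. There is an equivariant map $Y:\Omega^\N\to\h_A$ whose law under $\mu^{\otimes\N}$ has full support. In particular, $T_A$ is mixing.
\end{proposition}

\begin{proof}
Almost surely, $X(g_k\omega)e\in V_e$ for all $k$. By Lemma \ref{twist}, almost surely $V_e$ contains the closure of the vectors $\varphi_j(T,A)X(\omega)e$, $j\ge1$. This closure is a linear subspace. It contains the forward orbit of $X(\omega)e$, which is almost surely dense in $V_e$ by ergodicity. So it equals $V_e$.

Let $(e_i)$ span a dense subspace of $E$, with $\sum|e_i|^p<\infty$, and put $Y:=\sum_iX(\omega_i)e_i$. The subspaces $V_{e_1}+\dots+V_{e_n}$ increase and have dense union in $\h_A$. The $n$-th one lies in the support of the $n$-th partial sum of $Y$. The remainder is independent of that partial sum and tends to $0$ in probability. Hence $Y$ has full support. Finally, $\mu^{\otimes\N}$ is mixing.
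\end{proof}

\section{All the invariant measures}\label{measures}

\subsection{Reading the atoms of a vector}
For $\xi=(\theta_j)\in\cL$, let $u_j(\xi)$ be the restriction of $\theta_j$ to $[0,h_j)$. We think of $u_j(\xi)(i)$ as a mass carried by the level $S^iF_j$. For $x\in\Omega$, put
\[
\Lambda_\xi(x):=\lim_{j\to\infty}\theta_j(i_j(x))
\]
if the limit exists, and $\Lambda_\xi(x):=0$ otherwise. This is a Borel function of $(\xi,x)$, and $\Lambda_{T\xi}(Sx)=\Lambda_\xi(x)$.

If $\Lambda:\Omega\to E$ is summable for the counting measure, let $(\pi_j\Lambda)(i):=\sum_{x\in S^iF_j}\Lambda(x)$ for $0\le i<h_j$. The levels containing $x$ decrease to $\{x\}$, so
\begin{equation}\label{read}
\|u_j(\xi)-\pi_j\Lambda\|_1\to0\quad\Longrightarrow\quad\Lambda_\xi=\Lambda.
\end{equation}

\begin{fact}\label{unique}
Let $x_k$ be random points with law $\mu$, and let $\sum|c_k|^p<\infty$. Put $\xi:=\sum X(x_k)c_k$ and $\Lambda:=\sum c_k\delta_{x_k}$. Then almost surely $\|u_j(\xi)-\pi_j\Lambda\|_1\to0$, and so $\Lambda_\xi=\Lambda$.
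\end{fact}

\begin{proof}
Since $\rho_j\ge2^{-j}$ on $[0,h_j)$, we have
\[
\|u_j(X(\omega)e)-\pi_j(e\delta_\omega)\|_1\le2^jh_j|e|\sum_{l\ge j}\|\Delta_l(\omega)\|.
\]
By \eqref{Delta}, $\E\|u_j(\xi)-\pi_j\Lambda\|_1\le2^{1-j}\sum|c_k|$, which is summable in $j$.
\end{proof}

\subsection{Stationary vectors are atomic}

\begin{theorem}\label{structure}
Let $(Z,\nu,R)$ be an ergodic system, and let $\xi:Z\to\cL$ be equivariant. There are a countable, possibly empty, family $(c_k)_{k\in I}$ in $E\setminus\{0\}$ with $\sum|c_k|^p<\infty$, and an ergodic measure $\lambda$ on $Z\times\Omega^I$ with marginals $\nu$ and $\mu$, such that for $\lambda$-almost every $(z,(x_k))$ the points $x_k$ are distinct and
\[
\xi(z)=\sum_{k\in I}X(x_k)c_k.
\]
\end{theorem}

\begin{proof}
Write $\xi=(\theta_j)$ and $u_j=u_j(\xi)$. We may assume that $\xi\circ R=T\xi$ everywhere. We first show that each $\theta_j$ is carried by few points, then that these points do not merge from one tower to the next.

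Call $\theta_j$ \emph{sparse} if $\sum_{|s|<3h_j}|\theta_j(s)|\le M_j$, and if this sum becomes at most $\eta_j$ when its $N_j$ largest terms are removed.

\begin{fact}\label{sparse}
Almost surely, $\theta_j$ is sparse for all large $j$.
\end{fact}

\begin{proof}[Proof of Fact \ref{sparse}]
Since $\|\theta_j\|_j\to0$ everywhere, there is $J$ such that the set $\{\sup_{j\ge J}\|\theta_j\|_j>1\}$ has measure less than $1/500$. By the ergodic theorem, almost surely, for all large $j$,
\begin{equation}\label{few}
\#\{t;\ |t|<4h_j,\ \|\sigma^t\theta_j\|_j>1\}<h_j/56.
\end{equation}
Fix such a $j$, and write $h=h_j$. Let $0\le m\le m_j$ and $D=D_{j,m}$. Suppose that $|\theta_j(s)|>2^{j-m/p}$ on a set $V\subseteq(-3h,3h)$ with $2^m$ elements. For $i\in D$ and $s\in V$,
\[
\|\sigma^{i-s}\theta_j\|_j\ge w_j(i)|\theta_j(s)|>1.
\]
So the set in \eqref{few} contains the support of $f:=\sum_{s\in V}\mathbf 1_{D-s}$. By Lemma \ref{choice}(c), $\sum f\ge h/2$ and $\sum f^2\le2h+12h$. By the Cauchy--Schwarz inequality, this support has at least $h/56$ elements, a contradiction.

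Hence, for each $m\le m_j$, fewer than $2^m$ of the numbers $|\theta_j(s)|$, $|s|<3h$, exceed $2^{j-m/p}$. The largest of them is thus at most $2^j$, and the $k$-th largest is at most $2^j\bigl((k/2)^{-1/p}+2^{-m_j/p}\bigr)$. We conclude by \eqref{N} and Lemma \ref{choice}(b).
\end{proof}

A \emph{section} is a map $\gamma:[0,h_j)\to[0,h_{j+1})$ with $\gamma(i)-i\in\cC_j$ for every $i$. It picks one level of $\tau_{j+1}$ inside each level of $\tau_j$. We write $\gamma_*u:=\sum_iu(i)\delta_{\gamma(i)}$. Say that $z$ is \emph{$j$-coherent} if
\[
\|u_{j+1}-\gamma_*u_j\|_1\le2\eta_j\quad\text{for some section }\gamma.
\]

\begin{fact}\label{coherent}
Almost every $z$ is $j$-coherent for all large $j$.
\end{fact}

\begin{proof}[Proof of Fact \ref{coherent}]
Write $h=h_{j+1}$ and $N=N_{j+1}$. Suppose that $\theta:=\theta_{j+1}(z)$ is sparse. Choose $V\subseteq(-3h,3h)$ with $\#V\le N$ carrying all but $\eta_{j+1}$ of its mass in that interval. We discard the times $t\in(-h,h)$ of the following three kinds.
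\begin{itemize}
\item[-] For some $s\in V$, the integer $s+t$ indexes a level of $\tau_{j+1}$ outside $\tau_j$. For each $s$ there are at most $2h\,\mu(\Omega\setminus\tau_j)$ such times.
\item[-] For some $s\ne s'$ in $V$, the integers $s+t$ and $s'+t$ index levels of $\tau_{j+1}$ inside the same level of $\tau_j$. Every $\omega$ in the first of these then shares its level of $\tau_j$ with $S^{s'-s}\omega$. So for each pair there are at most $2h\varepsilon_j$ such times.
\item[-] We have $\sum_{0\le i<h_j}|(R_j\sigma^t\theta)(i)|>\eta_j$. Only entries of $\theta$ in $(-3h,3h)$ are involved, so these quantities add up, over $|t|<h$, to at most $h_jb_jM_{j+1}$. By \eqref{large}, there are at most $2^{-j}h$ such times.
\end{itemize}
By Lemma \ref{choice}(a), at most $3\cdot2^{-j}h$ times have been discarded in all.

Let $t$ be any other time, and let $u$ and $v$ be the values of $u_{j+1}$ and $u_j$ at $R^tz$. The operator $P_j$ maps functions on $[0,h)$ to functions on $[0,h_j)$ by adding up the masses inside each level of $\tau_j$. It contracts $\ell_1$ norms. Since $\theta_j=(P_j+R_j)\theta_{j+1}$, we have $\|v-P_ju\|_1\le\eta_j$.

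Let $u':=u\mathbf 1_{V+t}$, so that $\|u-u'\|_1\le\eta_{j+1}$. The levels carrying $u'$ lie in distinct levels of $\tau_j$. Hence some section $\gamma$ passes through all of them, and $\gamma_*P_ju'=u'$. It follows that
\[
\|u-\gamma_*v\|_1\le2\eta_{j+1}+\eta_j\le2\eta_j.
\]
So $R^tz$ is $j$-coherent.

Let $Z_j$ be the set where $\theta_{j+1}$ is sparse but $j$-coherence fails. We have shown that any orbit segment of length $h$ visits $Z_j$ at most $3\cdot2^{-j}h$ times. Therefore $\nu(Z_j)\le3\cdot2^{-j}$. The Borel--Cantelli lemma and Fact \ref{sparse} finish the proof.
\end{proof}

\begin{fact}\label{atomic}
Almost surely, $\Lambda_\xi$ is summable and, for all large $j$,
\begin{gather}
\|u_j-\pi_j\Lambda_\xi\|_1\le2^{-j/p},\label{approx}\\
|\theta_j(i_j(x))|\ge2^{-j/p}\quad\text{whenever }x\in\tau_j\text{ and }|\Lambda_\xi(x)|\ge2^{1-j/p}.\label{visible}
\end{gather}
\end{fact}

\begin{proof}[Proof of Fact \ref{atomic}]
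Fix $z$, with sections $\gamma_j$ witnessing coherence for all large $j$. Consider the points $y_j(i):=(i,\gamma_j(i),\gamma_{j+1}\gamma_j(i),\dots)\in S^iF_j$, and put $\Lambda_j:=\sum_iu_j(i)\delta_{y_j(i)}$. Then $\pi_j\Lambda_j=u_j$. Since $y_j=y_{j+1}\circ\gamma_j$, we also have $\|\Lambda_{j+1}-\Lambda_j\|_1\le2\eta_j$. So $\Lambda_j$ converges in $\ell_1$ to some $\Lambda$, and $\|\Lambda-\Lambda_j\|_1\le4\eta_j=2^{-j/p}$. By \eqref{read}, $\Lambda=\Lambda_\xi$, and \eqref{approx} follows.

If $|\Lambda(x)|\ge2^{1-j/p}$, then $|\Lambda_j(x)|\ge2^{-j/p}$. So $x$ is one of the points $y_j(i)$, and $\theta_j(i_j(x))=\Lambda_j(x)$.
\end{proof}

We now label the atoms. Over an invariant Borel set of full measure, the Borel set $\{(z,x);\ \Lambda_{\xi(z)}(x)\ne0\}$ has countable sections. It is thus a countable union of Borel graphs, by the Lusin--Novikov theorem \cite[18.10]{Ke}. For each set $U$ in a countable basis of $E\setminus\{0\}$, the number of $x$ with $\Lambda_{\xi(z)}(x)\in U$ is therefore a measurable invariant function of $z$, hence almost surely constant. So the non-zero values of $\Lambda_{\xi(z)}$, counted with multiplicity, almost surely form one fixed summable family $(c_k)_{k\in I}$.

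Given $z$, choose independently for each value $v\ne0$ a uniformly distributed bijection $k\mapsto x_k$ between the finite sets $\{k;\ c_k=v\}$ and $\{x;\ \Lambda_{\xi(z)}(x)=v\}$. This defines an invariant measure on $Z\times\Omega^I$. Almost every ergodic component projects onto $\nu$, and is carried by the set where the $x_k$ are distinct and $\Lambda_{\xi(z)}=\sum c_k\delta_{x_k}$. Let $\lambda$ be such a component. Each $x_k$ has law $\mu$, because $\mu$ is the only $S$-invariant measure.

\begin{fact}\label{ellp}
We have $\sum_k|c_k|^p<\infty$.
\end{fact}

\begin{proof}[Proof of Fact \ref{ellp}]
Consider the events $\{x_k\in B_j\}$, indexed by the pairs $(j,k)$ with $|c_k|\ge2^{1-j/p}$. There are finitely many of them for each $j$. If one occurs and \eqref{visible} holds, then $\|\theta_j\|_j\ge1$, because $w_j\ge2^{j/p}$ on $D_{j,j}$. So almost surely only finitely many occur.

By Theorem \ref{MSJ}, two distinct coordinates $x_k$ are either independent or related by a non-zero power of $S$. By Fact \ref{indep} and $\mu(B_j)\ge2^{-j-2}$, the probability that two of our events both occur is at most a fixed constant times the product of their probabilities. If the probabilities had an infinite sum, then infinitely many events would occur with positive probability, by the Kochen--Stone lemma \cite{KS}. Hence
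\[
\sum_k\ \sum_{j\ge1,\ 2^{-j}\le(|c_k|/2)^p}2^{-j}<\infty.
\]
As $(c_k)$ is bounded, this proves the fact.
\end{proof}

We may now define, on $(Z\times\Omega^I,\lambda)$, the equivariant map $\xi'=(\theta'_j):=\xi-\sum X(x_k)c_k$. It remains to see that $\xi'=0$. By \eqref{approx} and Fact \ref{unique}, $\|u_j(\xi')\|_1\to0$ almost surely. For $l\le j$, Fact \ref{product} gives
\[
\frac1{h_j}\sum_{0\le t<h_j}|\theta'_l(t)|\le3\sum_{-2h_j\le s<3h_j}|\theta'_j(s)|.
\]
The sum on the right consists of five blocks, each distributed as $\|u_j(\xi')\|_1$. By stationarity and concavity,
\[
\E\min(1,|\theta'_l(0)|)\le5\,\E\min\bigl(1,3\|u_j(\xi')\|_1\bigr).
\]
Letting $j\to\infty$, we get $\theta'_l=0$ almost surely for every $l$.
\end{proof}

\begin{corollary}\label{functions}
Let $J$ be countable. Every equivariant map $\xi:(\Omega^J,\mu^{\otimes J})\to\cL$ has the form
\[
\xi(\omega)=\sum_{i\in J}\sum_{n\in\Z}X(S^n\omega_i)c_{i,n}
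\]
for a unique family in $E$ with $\sum|c_{i,n}|^p<\infty$. In particular, $0$ is the only fixed point of $T$ in $\cL$.
\end{corollary}

\begin{proof}
Apply Theorem \ref{structure} with $Z=\Omega^J$, and then Theorem \ref{MSJ} to $\lambda$. Each $x_k$ is either almost surely equal to some $S^n\omega_i$, or independent of $\omega$. The latter is impossible: by Fact \ref{unique}, $x_k$ lies in the countable set $\{\Lambda_{\xi(\omega)}\ne0\}$, whereas $\mu$ is non-atomic. Uniqueness also follows from Fact \ref{unique}, since the points $S^n\omega_i$ are almost surely distinct. The last assertion is the case $J=\emptyset$.
\end{proof}

\subsection{Unique ergodicity, up to linearity}

\begin{proof}[Proof of Theorem \ref{A}]
Take $E=\K$ and $A=0$, and identify $X(\omega)$ with the vector $X(\omega)1$. Its law $m$ has full support in the Hilbert space $\h:=V_1=\h_A$, by Proposition \ref{support}. Since $\Lambda_{X(\omega)}=\delta_\omega$ almost surely, $X$ is an isomorphism of systems. This proves (1). The space $\h$ is non-zero and carries a hypercyclic operator, so it is infinite-dimensional.

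For $c\in\ell_p$, the series \eqref{series} converges by \eqref{tailX}. Its law is a factor of $\mu^{\otimes\N}$, so it is mixing. Conversely, let $\nu$ be ergodic for $T$, and apply Theorem \ref{structure} to the inclusion of $(\h,\nu)$ in $\cL$. By Theorem \ref{MSJ}, $x_k=S^{n(k)}\omega_{i(k)}$, where the $\omega_i$ are independent with law $\mu$ and the pairs $(i(k),n(k))$ are distinct. So $\nu$ is the law of $\sum_kc_kT^{n(k)}X(\omega_{i(k)})$. This proves (2).

If $\xi=\sum c_{i,n}T^nX(\omega_i)$, then almost surely $\Lambda_\xi=\sum c_{i,n}\delta_{S^n\omega_i}$, and the $\omega_i$ lie on distinct infinite orbits. The non-zero rows of $c$ can thus be read, up to order and translations, from the restrictions of $\Lambda_\xi$ to the orbits of $S$. This proves one implication in (3), and the other is clear.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Each $m_c$ is a factor of $\mu^{\otimes\N}$, which is mixing and has zero entropy. The bound on $\|T^n\|$ excludes eigenvalues off the unit circle, and Corollary \ref{functions} excludes the eigenvalue $1$. Any other eigenvalue would give an ergodic measure isomorphic to a non-trivial group rotation, which is not mixing.

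Suppose that $m_c$ is infinitely divisible, and that some $v\ne0$ occurs $N\ge1$ times in $c$. Let $n>N$. The $n$-th convolution root of $m_c$ is unique, because the Fourier transform of $m_c$ does not vanish. It is therefore invariant. Draw independently $n$ of its ergodic components. Convolution amounts to putting the rows of the arrays together, so their convolution is ergodic. Its average is $m_c$, hence it is almost surely equal to $m_c$. By Theorem \ref{A}(3), the numbers of occurrences of $v$ in the $n$ arrays are independent, identically distributed integers with constant sum $N$. Each must then equal $N/n$, which is impossible.
\end{proof}

\section{Topological rigidity}\label{topological}

\subsection{Continuous equivariant maps are linear}

\begin{lemma}\label{additive}
Let $U$ be an operator on a separable Banach space $B$. Assume that there is an equivariant map $Y:\Omega^\N\to B$ whose law has full support. Then every continuous map $\Phi:B\to\h_A$ with $\Phi\circ U=T_A\circ\Phi$ is real-linear.
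\end{lemma}

\begin{proof}
The map $(\omega,\omega')\mapsto\Phi(Y(\omega)+Y(\omega'))$ is equivariant on $\Omega^\N\times\Omega^\N$. By Corollary \ref{functions}, it is the sum of a function of $\omega$ and a function of $\omega'$. Hence
\[
\Phi(y_1+y_3)+\Phi(y_2+y_4)=\Phi(y_1+y_4)+\Phi(y_2+y_3)
\]
almost surely when the $y_i$ are independent copies of $Y$. By continuity and full support, this holds for all $y_i\in B$. Moreover $\Phi(0)$ is a fixed point of $T_A$, so $\Phi(0)=0$. Taking $y_2=y_4=0$ shows that $\Phi$ is additive. Being continuous, it is real-linear.
\end{proof}

Below, primes denote the objects attached to a second operator $A'$, acting on $E'$.

\begin{proposition}\label{linear}
Let $\Phi:\h_A\to\h_{A'}$ be continuous, with $\Phi\circ T_A=T_{A'}\circ\Phi$. Then $\Phi$ is $\K$-linear and $\Phi A=A'\Phi$.
\end{proposition}

\begin{proof}
By Proposition \ref{support} and Lemma \ref{additive}, $\Phi$ is real-linear. Fix $e\in E$. By Corollary \ref{functions}, there is a unique sequence $(c_n(e))\in\ell_p(\Z;E')$ such that
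\begin{equation}\label{symbol}
\Phi(X(\omega)e)=\sum_{n\in\Z}T_{A'}^nX'(\omega)c_n(e)\quad\text{almost surely}.
\end{equation}
Fix a polynomial $\varphi$ from our list. Replace $\omega$ by $g_k\omega$ in \eqref{symbol}, and let $k\to\infty$ with $\varphi_k=\varphi$. Lemma \ref{twist}(1) gives the limit in probability of the left-hand side, and of each term on the right.

By Lemma \ref{twist}(2), any fixed coordinate of the sum over $|n|>N$ has expected norm, given $\omega\in\tau_k$, at most $3(b_k+1)\sum_{|n|>N}|c_n(e)|$ for all large $k$. Here $b_k$ depends only on $\varphi$. We may therefore pass to the limit in each coordinate, which gives
\[
\Phi\bigl(\varphi(T_A,A)X(\omega)e\bigr)=\varphi(T_{A'},A')\,\Phi(X(\omega)e)\quad\text{almost surely}.
\]
Hence $\Phi\varphi(T_A,A)=\varphi(T_{A'},A')\Phi$ on each $V_e$, and so on $\h_A$. Take for $\varphi$ the second variable and, if $\K=\mathbb C$, the constant $i$.
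\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
The first assertion is a case of Proposition \ref{linear}. Let $\Phi:B\to\h$ be a homeomorphism with $\Phi\circ U=T\circ\Phi$, where $U$ is an operator on a Banach space $B$. Then $B$ is separable, and Lemma \ref{additive} applies with $Y(\omega):=\Phi^{-1}(X(\omega_1))$.
\end{proof}

\subsection{Similarity as topological conjugacy}

\begin{proof}[Proof of Theorem \ref{C}]
In view of Propositions \ref{support} and \ref{linear}, only (2) remains. An isomorphism $W:E\to E'$ with $WA=A'W$ acts on the values of sequences, and satisfies $WX(\omega)=X'(\omega)W$. So it induces a similarity between $T_A$ and $T_{A'}$.

Conversely, let $\Phi$ be as in Proposition \ref{linear}. By uniqueness in \eqref{symbol}, the maps $c_n$ are linear and $c_nA=A'c_n$. The map $e\mapsto(c_n(e))$ from $E$ into $\ell_p(\Z;E')$ has a closed graph. Indeed, if $e_r\to0$ and $(c_n(e_r))\to(d_n)$, then \eqref{symbol} and \eqref{tailX} give $\sum T_{A'}^nX'(\omega)d_n=0$, so all $d_n$ vanish. By the closed graph theorem for $F$-spaces, $\sum_n|c_n(e)|^p\le K|e|^p$ for some $K$. Hence
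\[
\widehat\Phi e:=\sum_{n\in\Z}c_n(e)
\]
defines a bounded operator $E\to E'$ with $\widehat\Phi A=A'\widehat\Phi$.

If $\Psi:\h_{A'}\to\h_A$ is another such map, with coefficients $c'_l$, then
\[
\Psi\Phi(X(\omega)e)=\sum_{n,l}T_A^{n+l}X(\omega)\,c'_l(c_n(e)).
\]
The double family of coefficients is in $\ell_p$, so the terms may be regrouped. This gives $\widehat{\Psi\Phi}=\widehat\Psi\,\widehat\Phi$. Also $\widehat{\mathrm{Id}}=\mathrm{Id}$. Thus, if $\Phi$ is a topological conjugacy, $\widehat\Phi$ is a similarity between $A$ and $A'$.
\end{proof}

\begin{corollary}\label{complexity}
There is an operator on a real separable Banach space such that every analytic equivalence relation is Borel reducible to topological conjugacy of its restrictions to closed invariant subspaces. The restrictions used are mixing.
\end{corollary}

\begin{proof}
Isomorphism of closed subspaces $E$ of $C[0,1]$ is a complete analytic equivalence relation \cite{FLR}. For $A=0$ on $E\ne\{0\}$, the space $\h_A$ is the closed span of the vectors $(\theta_je)_j$, where $(\theta_j)\in\h$ and $e\in E$. It is an invariant subspace of the space built from $C[0,1]$. It depends on $E$ in a Borel way, since a dense sequence in $E$ can be chosen in a Borel way \cite[12.13]{Ke}. Two zero operators are similar exactly when their spaces are isomorphic, so Theorem \ref{C} applies.
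\end{proof}

\section{Some open questions}\label{questions}

Our proof uses both rank one and mixing, and it does not give a linear Jewett--Krieger theorem for arbitrary systems.

\begin{question}
Which ergodic systems $S$ have a linear model on a Hilbert space all of whose ergodic measures are factors of countable self-joinings of $S$?
\end{question}

\begin{question}
For which $p\ge1/2$ does Theorem \ref{A} hold?
\end{question}

\begin{question}
Are conclusions (1)--(3) of Theorem \ref{A} compatible with the hypercyclicity of every non-zero vector, as in \cite{BCNR}?
\end{question}

\begin{question}
Does a typical hypercyclic operator, for the strong$^*$ topology used in \cite{GMM}, satisfy the conclusions of Theorem \ref{B}?
\end{question}

\end{document}
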